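\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}

\newcommand{\reald}{{\mathbb R^d}}
\newcommand{\X}{\mathfrak X}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\und}{\quad\mbox{ and }\quad}

\title{Unavoidable collections of balls\\ for arbitrary transient L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a transient L\'evy process on $\reald$, $d\ge1$, let $A$ be a locally finite union of balls $B_z$, and let $p_z$ be the probability that $\X$ hits $B_z$. For an isotropic unimodal Green function with suitable decay, W.\,Hansen proved that $A$ is unavoidable if and only if $\sum p_z=\infty$, provided the balls satisfy a Euclidean separation condition.

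We extend this criterion to all transient L\'evy processes, using a condition which measures separation in time, and we add an exponential bound for the probability of avoiding $A$ until time $t$. The new condition follows from the Euclidean one in Hansen's setting and for anisotropic stable processes. In general, the Euclidean condition is insufficient. Every unavoidable open set contains balls to which our criterion applies.

We also determine the weakest possible separation condition. In Hansen's setting, it is an explicit energy estimate on cubes.
\end{abstract}

\section{Introduction and main results}

Let $\X=(X_t,P^x)$ be a L\'evy process on $\reald$, $d\ge1$, which is transient, that is, $|X_t|\to\infty$ almost surely. Its potential measure
\[
U(D):=\int_0^\infty P^0[X_s\in D]\,ds
\]
is finite on bounded sets. Unless stated otherwise, we assume nothing else. In particular, $\X$ need not be symmetric or have a Green function.

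For a Borel set $A$, let $T_A:=\inf\{t\ge0\colon X_t\in A\}$ and $R^A(x):=P^x[T_A<\infty]$. The set $A$ is \emph{unavoidable} if $R^A=1$ on $\reald$. It is \emph{recurrent} if, $P^0$-almost surely, it is visited at arbitrarily large times. The two notions agree if $U$ is absolutely continuous (Proposition~\ref{zero-one}). In general, for instance for a process living on a lattice, the starting point matters, and we use recurrence.

A \emph{collection of balls} is a family of closed balls $B_z=\ov B(z,r_z)$, $z\in Z$, $r_z>0$, such that each bounded set meets only finitely many of them. We write $T_z:=T_{B_z}$, $R_z:=R^{B_z}$, $p_z:=R_z(0)$ and, for $F\subset Z$,
\[
A_F:=\bigcup_{z\in F}B_z,\qquad T_F:=T_{A_F},\qquad p(F):=\sum_{z\in F}p_z,\qquad u_F:=\sum_{z\in F}R_z .
\]
If $p(Z)<\infty$, then $A:=A_Z$ is not recurrent, by transience and the Borel--Cantelli lemma. The problem is to decide when the converse holds.

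Let us recall the answer in \cite{H1}. We speak of the \emph{isotropic case} if $U$ has an excessive density $g(|\cdot|)$, where $g$ is decreasing, $0<g<\infty$ on $(0,\infty)$, $g(0)=g(0+)=\infty$, and the first of the following two properties holds.
\begin{itemize}
\item[(LD)] For some $R_0\ge0$ and $C>0$, $\int_0^r s^{d-1}g(s)\,ds\le Cr^dg(r)$ whenever $r>R_0$.
\item[(UD)] For some $R_1\ge0$ and $k>1$, $g(kr)\le g(r)/2$ whenever $r>R_1$.
\end{itemize}
A collection is \emph{admissible} if the open balls $B(z,r_z)$ are pairwise disjoint and do not contain $0$, and, in the isotropic case, $r_z>R_0$. In that case $p_z\approx g(|z|)/g(r_z)$, and it is immaterial whether the balls are open or closed. Assuming (LD) and (UD), Hansen \cite[Theorem 1.2]{H1} shows that $A$ is unavoidable if $p(Z)=\infty$ and, for some $\varepsilon>0$,
\begin{equation}\label{euclid}
|z-z'|^d\ge\varepsilon\,|z|^d\,g(|z|)/g(r_z),\qquad z,z'\in Z,\ z\ne z'.
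\end{equation}

For general L\'evy processes, a condition of this kind is insufficient (Proposition~\ref{counter}). We say instead that a collection is \emph{separated in time} if there are numbers $t_z\ge1$, $z\in Z$, and $M\ge1$ such that
\begin{align}
P^0[T_z\le t_z]&\ge p_z/2, && z\in Z,\label{T1}\\
\sum\nolimits_{z\colon t_z\ge t}P^x[T_z\le t]&\le M, && x\in\reald,\ t\ge1.\label{T2}
\end{align}
One may think of $t_z$ as the median of $T_z$, given that $B_z$ is hit. Then (\ref{T2}) concerns the balls which are typically not reached before time $t$. It says that, on average, only boundedly many of them are hit in a period of length $t$. Our first main result is the following.

\begin{theorem}\label{main}
Let $\X$ be any transient L\'evy process, let the balls $B_z$, $z\in Z$, be separated in time, and put $S(t):=\sum_{z\colon t_z\le t}p_z$.
\begin{itemize}
\item[\rm1.] Their union $A$ is recurrent if and only if $\sum_{z\in Z}p_z=\infty$.
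\item[\rm2.] For every $t\ge1$, $\ P^0[T_A>t]\le2\exp\bigl(-S(t)/(128M)\bigr)$.
\item[\rm3.] Suppose that $p_z\to0$ as $|z|\to\infty$ and that the $P^0$-probability of visiting $A$ during $[t,2t]$ tends to $0$ as $t\to\infty$. Then, after omission of finitely many balls, $P^0[T_A>t]\ge c\exp(-200\,S(t))$ for some $c>0$ and all $t\ge1$.
\end{itemize}
\end{theorem}

This criterion detects every recurrent open set, in particular every recurrent union of open balls, separated or not.

\begin{theorem}\label{open}
For any transient L\'evy process, an open set is recurrent if and only if it contains a collection of pairwise disjoint balls which is separated in time and satisfies $\sum p_z=\infty$.
\end{theorem}

We speak of the \emph{stable case} if $\X$ is strictly $\alpha$-stable, $\alpha<d$, and $X_1$ has a continuous density $f$ with $f(0)>0$. We then put $g(r):=r^{\alpha-d}$ in (\ref{euclid}). This covers every symmetric stable process of index $\alpha<d$ which is not confined to a hyperplane, whatever its spectral measure.

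\begin{corollary}\label{cor-euclid}
In the isotropic case with {\rm(UD)}, and in the stable case, every admissible collection satisfying {\rm(\ref{euclid})} is separated in time, with $t_z=L\,U(B(0,|z|))$ for some $L>0$. Hence $A$ is unavoidable if and only if $\sum p_z=\infty$, and there is $c>0$ such that
\[
P^0\bigl[T_A>L\,U(B(0,\rho))\bigr]\le2\exp\Bigl(-c\sum\nolimits_{|z|\le\rho}p_z\Bigr),\qquad\rho>0.
\]
In the stable case, $p_z\approx r_z^{-\alpha}U(B_z)$.
\end{corollary}

Next let us ask how far separation can be relaxed. We say that \emph{the series test is valid} for a collection if $A_{Z'}$ is recurrent for every $Z'\subset Z$ with $p(Z')=\infty$. Separation conditions are inherited by subcollections, so a condition equivalent to this validity is the weakest possible one. Let us call a collection \emph{weakly separated} if there is $M\ge1$ such that, for all finite $F\subset Z$ with $p(F)\le1$,
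\begin{equation}\label{weak}
\sum\nolimits_{z\in F}P^0[T_z<\infty,\ u_F(X_{T_z})\le M]\ge p(F)/M .
\end{equation}

\begin{theorem}\label{optimal}
For any transient L\'evy process and any collection of balls, the series test is valid if and only if there is $Z_1\subset Z$ such that $p(Z\setminus Z_1)<\infty$ and the balls $B_z$, $z\in Z_1$, are weakly separated.
\end{theorem}

\begin{corollary}\label{cor-cubes}
In the isotropic case, with or without {\rm(UD)}, the series test is valid for an admissible collection if and only if there are $Z_1\subset Z$ and $K\ge2$ such that $\sum_{z\in Z\setminus Z_1}g(|z|)/g(r_z)<\infty$ and
\begin{equation}\label{cubes}
\sum_{z,z'\in Z_1\cap Q,\ z\ne z'}\frac{g(|z-z'|)}{g(r_z)g(r_{z'})}\le K\sum_{z\in Z_1\cap Q}\frac1{g(r_z)}
\end{equation}
for every cube $Q=x+[0,\ell)^d$ with $g(\ell)\ge Kg(\dist(0,Q))$.
\end{corollary}

\begin{remark}{\rm
1. For Brownian motion, the criterion under (\ref{euclid}) is due to Gardiner and Ghergu \cite[Theorem 6]{GG}, following Carroll and Ortega-Cerd\`a \cite{CO}. Mimica and Vondra\v cek \cite{MV} treat isotropic unimodal processes with a lower scaling property. In \cite{H2}, Hansen removes (UD) and admits Hunt processes whose Green function is comparable to a doubling function of a metric, still under an analogue of (\ref{euclid}). We consider only L\'evy processes, but need no such comparison. For example, if the coordinates of $\X$ are independent symmetric $\alpha$-stable processes, $\alpha<2$ and $d\ge2\alpha+1$, then the Green function is infinite on the axes, and yet Corollary~\ref{cor-euclid} applies.

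2. There is a gain already for Brownian motion on $\mathbb R^3$. Take $z\in\mathbb Z^2\times\{0\}$, $|z|\ge3$, and $r_z:=1/|z|$. Then $\sum p_z=\sum|z|^{-2}=\infty$. Condition (\ref{cubes}) holds, since the sum of $1/|w|$ over $w\in\mathbb Z^2$, $0<|w|\le\rho$, is $O(\rho)$. So $A$ is unavoidable. But a subcollection satisfying (\ref{euclid}) has only $O(\rho^{4/3})$ centers with $\rho\le|z|<2\rho$, and hence a convergent series.

3. Our main tool is the maximal correlation inequality of Dembo, Kagan and Shepp \cite{DKS}. The upper bound in Lemma~\ref{void} is modelled on the estimate for walks on expanders in \cite{AKS}. The spreading of capacity over larger balls in Section~\ref{examples} comes from \cite{AB} and is also used in \cite{MV,H1}. Condition (\ref{cubes}) is of Kerman--Sawyer type \cite{KS}, and Lemma~\ref{pairs} is a martingale version of Maz'ya's passage from capacitary to quadratic inequalities \cite{Ma}.
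}\end{remark}

In Section 2, we deduce Corollary~\ref{cor-euclid} from Theorem~\ref{main} and give the counterexample. Section 3 contains estimates which hold for all L\'evy processes. Theorems~\ref{main} and~\ref{open} are proven in Section 4, Theorem~\ref{optimal} in Section 5, and Corollary~\ref{cor-cubes} in Section 6.

\section{Examples}\label{examples}

The letters $c,C$ denote positive constants which may change from line to line, and $a\approx b$ means $cb\le a\le Cb$. Let $U_t(D):=\int_0^tP^0[X_s\in D]\,ds$. For closed $D$, Borel $D'$ and finite $F\subset Z$, the strong Markov property gives
\begin{align}
P^x[T_D\le t]\,\inf\nolimits_{y\in D}U_s(D'-y)&\le U_{t+s}(D'-x),\label{sm1}\\
U(D-x)&\le R^D(x)\,\sup\nolimits_{y\in D}U(D-y),\label{sm2}\\
\sum\nolimits_{z\in F}P^x[T_z\le t]&\le P^x[T_F\le t]\,\sup\nolimits_{y\in A_F}u_F(y).\label{sm3}
\end{align}
We may let $t$ and $s$ tend to infinity.

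\begin{lemma}\label{overlap}
Suppose that $U_t(B(0,\rho))\ge\kappa t>0$. Let $D_1,D_2,\dots$ be closed sets such that each point has distance less than $\rho$ from at most $m$ of them. Then
\[
\sum\nolimits_kP^x[T_{D_k}\le t]\le2m/\kappa,\qquad x\in\reald.
\]
For balls with disjoint interiors and radii at least $\rho$, one may take $m=3^d$.
\end{lemma}

\begin{proof}
Apply (\ref{sm1}) with $s=t$ and $D'=D_k+B(0,\rho)$, and sum over $k$. For the last statement, note that each such ball at distance less than $\rho$ from $y$ contains a ball of radius $\rho$ lying in $B(y,3\rho)$.
\end{proof}

In the isotropic case we shall use, for fixed $\lambda\ge1$ and all $r>R_0/2$,
\begin{equation}\label{iso}
g(r/\lambda)\le Cg(r),\qquad c\,\frac{g(|x-z|+r)}{g(r)}\le R^{\ov B(z,r)}(x)\le\frac{g(|x-z|)}{g(r)}
\end{equation}
(see \cite[Lemma 2.1, (3.6), Proposition 3.5]{H1}). The function $\Phi(r):=U(B(0,r))$ is continuous and increases strictly to infinity. Since $g$ is decreasing, $\Phi(\lambda r)\le\lambda^d\Phi(r)$ and $U(B(y,r))\le\Phi(r)$ for all $y$. By (LD), $\Phi(r)\approx r^dg(r)$ for $r>R_0$.

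Corollary~\ref{cor-euclid} follows from Theorem~\ref{main}, Proposition~\ref{zero-one}, and the next two propositions. In proving them, we may assume that $Z$ is infinite.

\begin{proposition}\label{prop-iso}
In the isotropic case with {\rm(UD)}, an admissible collection satisfying {\rm(\ref{euclid})} is separated in time with $t_z=L\Phi(|z|)$, if $L$ is large.
\end{proposition}

\begin{proof}
1. Let $\rho>R_0$ and $F\subset\{z\in Z\colon\rho\le|z|<2\rho\}$. We claim that
\begin{equation}\label{shell}
u_F\le C\quad\mbox{on }\reald.
\end{equation}
Put $\delta_z:=\min\{|z|,\frac12\dist(z,Z\setminus\{z\})\}$. The balls $W_z:=B(z,\delta_z)$, $z\in F$, are disjoint subsets of $B(0,4\rho)$. By (\ref{euclid}) and $r_z\le|z|$, we have $\delta_z^d\,g(r_z)\ge c|z|^dg(|z|)\ge c\Phi(\rho)$. If $x\notin W_z$, then $|x-y|\le2|x-z|$ for $y\in W_z$, and hence
\[
R_z(x)\le\frac{g(|x-z|)}{g(r_z)}\le\frac C{\Phi(\rho)}\int_{W_z}g(|x-y|/2)\,dy.
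\]
The integrals add up to at most $2^d\Phi(2\rho)$, and $x$ lies in at most one $W_z$. So (\ref{shell}) holds.

2. The function $v_t(y):=E^0[g(|X_t-y|)]$ is a density of $U-U_t$. It decreases in $t$, since $g(|\cdot|)$ is excessive. So, for $k\ge1$ and $y\ne0$,
\begin{align*}
v_t(y)\le\frac1t\int_0^tv_s(y)\,ds&\le g(k|y|)+\frac1t\int_{B(y,k|y|)}g(|w-y|)\,g(|w|)\,dw\\
&\le g(k|y|)+\frac2t\,g(|y|/2)\,\Phi(k|y|),
\end{align*}
where we used that $|w|\ge|y|/2$ or $|w-y|\ge|y|/2$. Let $0<\eta\le1/2$ and $\rho_0:=1+R_0+R_1$. Choosing first $k$ by (UD), and then $L$, we obtain
\begin{equation}\label{tail}
v_t(y)\le\eta\,g(|y|),\qquad\mbox{if }|y|\ge\rho_0\mbox{ and }t\ge L\Phi(|y|).
\end{equation}
Now $P^0[t<T_z<\infty]\le E^0[R_z(X_t)]\le v_t(z)/g(r_z)$, while $p_z\ge cg(|z|)/g(r_z)$. So, for small $\eta$, (\ref{T1}) holds whenever $|z|\ge\rho_0$. Increasing $L$, we achieve (\ref{T1}) and $t_z\ge1$ for all $z\in Z$.

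3. Let $t=L\Phi(\rho)$ with $\rho\ge2\rho_0$, so that $t_z\ge t$ means $|z|\ge\rho$. Using (\ref{tail}) for $\rho/2\le|y|<\rho$, we get $U_t(B(0,\rho))\ge c\rho^dg(\rho)\ge ct$. By Lemma~\ref{overlap}, the balls with $r_z\ge\rho$ contribute at most $C$ to the sum in (\ref{T2}). We divide the other centers into the sets
\[
F_k:=\{z\in Z\colon2^k\rho\le|z|<2^{k+1}\rho,\ r_z<\rho\},\qquad k\ge0.
\]
The $\rho$-neighborhoods of the sets $A_{F_k}$ have bounded overlap. By (\ref{sm3}), (\ref{shell}) and Lemma~\ref{overlap}, these centers contribute at most $C\sum_kP^x[T_{F_k}\le t]\le C$. Finally, for $t<t_0:=L\Phi(2\rho_0)$, the sum in (\ref{T2}) exceeds the sum for $t_0$ at most by the number of points in $Z\cap B(0,2\rho_0)$.
\end{proof}

\begin{proposition}\label{prop-stable}
In the stable case, an admissible collection satisfying {\rm(\ref{euclid})} is separated in time with $t_z=L|z|^\alpha$, if $L$ is large. Moreover, $p_z\approx r_z^{-\alpha}U(B_z)$.
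\end{proposition}

\begin{proof}
The density of $X_s$ is $f_s(y)=s^{-d/\alpha}f(s^{-1/\alpha}y)\le Cs^{-d/\alpha}$, and $U(B(0,r))=cr^\alpha$. There is $K\ge1$ such that $f_s(y)\ge cs^{-d/\alpha}$ for $s\ge K|y|^\alpha$. Hence $B_z':=B(z,r_z/4)$ satisfies
\begin{equation}\label{stay}
U_{8Kr_z^\alpha}(B_z'-y)\ge cr_z^\alpha,\qquad y\in B_z.
\end{equation}
By (\ref{sm1}) and (\ref{sm2}), $R_z(x)\approx r_z^{-\alpha}U(B_z-x)$. The two bounds for $f_s$ now yield
\[
p_z\ge c\,r_z^{d-\alpha}|z|^{\alpha-d}\und P^0[t<T_z<\infty]\le E^0[R_z(X_t)]\le Cr_z^{d-\alpha}t^{1-d/\alpha}.
\]
So (\ref{T1}) and $t_z\ge1$ hold if $L$ is large.

Next we note that $f^*(y):=\sup_{|y'-y|\le2}f(y')$ satisfies
\begin{equation}\label{fstar}
\int(1+|y|^{\alpha/2})f^*(y)\,dy<\infty.
\end{equation}
Indeed, $X_1=X'+X''$ with independent summands, where $X''$ is the sum of the jumps of size greater than $1$. The characteristic exponent of $X'$ is smooth, its derivatives have polynomial growth, and its real part is at least $c|\xi|^\alpha-C$. So $X'$ has a Schwartz density. Since $E^0|X''|^{\alpha/2}<\infty$, (\ref{fstar}) follows.

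To prove (\ref{T2}), fix $x$ and $t$, and consider only points $z$ with $t_z\ge t$. Since $U_t(B(0,t^{1/\alpha}))=ct$, Lemma~\ref{overlap} allows us to disregard the balls with $r_z^\alpha>t$. Let $\delta_z:=\frac14\dist(z,Z\setminus\{z\})\ge r_z/4$. The balls $B(z,2\delta_z)$ are disjoint, so, disregarding at most one more point, we may assume that none of them contains $x$. For the remaining $z$, by (\ref{euclid}), (\ref{sm1}) and (\ref{stay}),
\begin{equation}\label{st}
r_z^{d-\alpha}\le C\delta_z^d/t\und P^x[T_z\le t]\le C\int_0^{9Kt}r_z^{-\alpha}P^x[X_s\in B_z']\,ds.
\end{equation}
Fix $s>0$ and put $\ell:=s^{1/\alpha}$, $a_z:=\min\{\delta_z,\max\{\ell,r_z/4\}\}$, $H_z:=r_z^{d-\alpha}a_z^{-d}$. Either $a_z=r_z/4$ or $r_z/4<a_z\le\ell$. In both cases,
\[
r_z^{-\alpha}P^x[X_s\in B_z']\le H_z\int_{B(z,a_z)}\ell^{-d}f^*\bigl((y-x)/\ell\bigr)\,dy.
\]
If $a_z=\delta_z$, then $H_z\le C/t$. Otherwise $H_z\le Cs^{-1}\min\{1,(r_z/\ell)^{d-\alpha}\}$. For $y\in B(z,a_z)$ we have $|y-x|\ge\delta_z$, whence $(r_z/\ell)^{d-\alpha}\le C(s/t)(|y-x|/\ell)^d$, by (\ref{st}). With $\beta:=\alpha/(2d)$, we thus always have
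\[
H_z\le Ct^{-1}+Cs^{\beta-1}t^{-\beta}(|y-x|/\ell)^{\alpha/2},\qquad y\in B(z,a_z).
\]
The balls $B(z,a_z)$ being disjoint, (\ref{fstar}) shows that
\[
\sum\nolimits_zr_z^{-\alpha}P^x[X_s\in B_z']\le Ct^{-1}+Cs^{\beta-1}t^{-\beta}.
\]
Integration over $0<s<9Kt$ gives (\ref{T2}).
\end{proof}

If the coordinates scale differently, even very distant balls may be hit together.

\begin{proposition}\label{counter}
Let $\X=(W,Y)$ on $\mathbb R^2$, where $W$ is a Brownian motion and $Y$ is an independent symmetric $3/2$-stable process. Given any numbers $\lambda_n\ge4$, there are discs $\ov B(z_n,r_n)$ with $|z_{n+1}|\ge\lambda_n|z_n|$ and $r_n\le|z_n|/4$ such that $\sum p_{z_n}=\infty$ and their union is avoidable. These discs satisfy {\rm(\ref{euclid})} for every decreasing $g>0$.
\end{proposition}

\begin{proof}
The density of $X_t$ at $x$ is at most $Ct^{-7/6}e^{-x_1^2/(2t)}$. So $\X$ is transient and $U$ has a bounded density on $\{x_1\ge1/2\}$. Let
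\[
D(a,s):=[a-s^{1/2},a+s^{1/2}]\times[-2s^{2/3},2s^{2/3}].
\]
By scaling, $q(\delta):=R^{D(a,\delta a^2)}(0)>0$ does not depend on $a>0$, and $U(D(0,\delta))=c\delta$. Applying (\ref{sm1}) to $D=D(1,\delta)$ and $D'=D+D(0,\delta)$, we get $q(\delta)\le C\delta^{1/6}$ for $\delta\le1/16$.

Let $s=\delta a^2\ge1$ and $0\le y\le s^{2/3}$. The disc $B:=\ov B((a,y),s^{1/2})$ lies in $D(a,s)$. Let $\X$ start in $D(a,s)$. Since $Y$ hits every point almost surely, scaling shows that its hitting time $\sigma$ of $y$ is at most $Cs$ with probability at least $1/2$. Given such a value of $\sigma$, we have $|W_\sigma-a|\le s^{1/2}$ with probability at least $c$. Hence $R^B(0)\ge cq(\delta)$.

Choose $\delta_k\le1/16$ with $\sum_kq(\delta_k)<1$. Since $(\delta_ka^2)^{2/3}/a\to\infty$ as $a\to\infty$, we can successively choose $a_k$ so large that at least $1/q(\delta_k)$ such discs can be placed in $D(a_k,\delta_ka_k^2)$, with centers continuing the prescribed growth. Then $\sum p_{z_n}=\infty$, whereas $R^A(0)\le\sum_kq(\delta_k)<1$.
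\end{proof}

\section{Potential theory of $\X$}

In this section, expectations and norms refer to $P^0$, and $(\mathcal F_t)$ is the usual filtration. The first lemma is a case of the inequality in \cite{DKS}. We include a proof, since we need it for vectors and without moment assumptions.

\begin{lemma}\label{corr}
If $\xi\in L^2$ is $\mathcal F_s$-measurable, then $\Var E^0[\xi\mid X_{16s}]\le\frac1{16}\Var\xi$.
\end{lemma}

\begin{proof}
Let $E^0\xi=0$ and $\zeta:=E^0[\xi\mid X_{16s}]$. The variables $\zeta_k:=E^0[\zeta\mid X_{ks}-X_{(k-1)s}]$, $1\le k\le16$, are centered, independent and identically distributed, and $E^0[\zeta\zeta_k]=\|\zeta_k\|_2^2$. By Bessel's inequality, $16\|\zeta_1\|_2^2\le\|\zeta\|_2^2$. Since $E^0[\zeta\mid\mathcal F_s]=\zeta_1$, we get $\|\zeta\|_2^2=E^0[\xi\zeta]=E^0[\xi\zeta_1]\le\|\xi\|_2\|\zeta\|_2/4$.
\end{proof}

Let $I_0:=[0,1]$ and $I_n:=[16^{n-1},16^n]$ for $n\ge1$. These time intervals take over the role of the concentric shells in \cite{MV,H1}.

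\begin{lemma}\label{void}
For $0\le n\le m$, let $E_n$ be an event determined by $(X_s)_{s\in I_n}$. Put $\pi_n:=P^0(E_n)$ and $\Sigma:=\pi_0+\dots+\pi_m$. Then
\begin{equation}\label{up}
P^0(E_0^c\cap\dots\cap E_m^c)\le\exp(-15\Sigma/64).
\end{equation}
If all $\pi_n\le10^{-4}$, then the left side is at least $\exp(-22\Sigma)$.
\end{lemma}

\begin{proof}
We write $\Pi_n:=E^0[\,\cdot\mid X_{16^n}]$.

1. Let $G_n:=E_n^c\cap E_{n-2}^c\cap\cdots$, $f_0=f_1:=1$, and $f_{n+2}:=\Pi_{n+1}1_{G_n}$. By the Markov property at the left endpoint of $I_n$, $f_{n+2}=\Pi_{n+1}\xi$, where $\xi:=f_n1_{E_n^c}$ is $\mathcal F_{16^n}$-measurable. By Cauchy--Schwarz, $(E^0\xi)^2\le(1-\pi_n)\|\xi\|_2^2$. So Lemma~\ref{corr} yields
\[
\|f_{n+2}\|_2^2\le\tfrac{15}{16}(E^0\xi)^2+\tfrac1{16}\|\xi\|_2^2\le(1-\tfrac{15}{16}\pi_n)\|f_n\|_2^2.
\]
Therefore $P^0(G_n)\le\|f_{n+2}\|_2\le\exp(-\frac{15}{32}(\pi_n+\pi_{n-2}+\cdots))$. The even or the odd indices carry at least half of $\Sigma$, and (\ref{up}) follows.

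2. Let $\pi_n\le10^{-4}$ for all $n$. We write $\Pi_n1_{E_0^c\cap\dots\cap E_n^c}=a_n(1+h_n)$, where $a_n$ is a constant and $E^0h_n=0$. Put $a_{-1}:=1$, $h_{-1}:=0$, and $e_n:=\|h_n\|_2$. We show by induction that $a_n>0$ and $e_n\le1/8$. Let $h:=h_{n-1}$ and $e:=e_{n-1}\le1/8$. By the Markov property,
\[
a_n(1+h_n)=a_{n-1}\bigl(1+\Pi_nh-\Pi_n[(1+h)1_{E_n}]\bigr).
\]
Thus $a_n=a_{n-1}(1-k_n)$, where
\[
0\le k_n:=E^0[(1+h)1_{E_n}]\le\pi_n+e\sqrt{\pi_n}\le1/6.
\]
We have $0\le(1+h)1_{E_n}\le2\cdot1_{E_n}+h1_{[h>1]}$. By Lemma~\ref{corr}, $\|\Pi_nh\|_2\le e/4$ and
\[
\|\Pi_n[h1_{[h>1]}]\|_2\le E^0[h1_{[h>1]}]+e/4\le e^2+e/4.
\]
Centering does not increase the norm, so $(1-k_n)e_n\le e/2+e^2+2\sqrt{\pi_n}$, and
\[
e_n\le\tfrac34e_{n-1}+\tfrac{12}5\sqrt{\pi_n}\le1/8.
\]
This completes the induction. By the triangle inequality in $\ell^2$, the same recursion gives $\sum_ne_n^2\le100\,\Sigma$. Hence $\sum_nk_n\le11\Sigma$ and $a_m=\prod_n(1-k_n)\ge\exp(-22\Sigma)$.
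\end{proof}

For a Borel set $D$, let $\pi_n(D):=P^0[X_s\in D\mbox{ for some }s\in I_n]$, and let $h_D(x)$ be the $P^x$-probability that $D$ is visited at arbitrarily large times.

\begin{proposition}\label{zero-one}
The function $h_D$ takes only the values $0$ and $1$, and $D$ is recurrent if and only if $\sum_n\pi_n(D)=\infty$. If $U$ is absolutely continuous, then $D$ is recurrent if and only if it is unavoidable.
\end{proposition}

\begin{proof}
If the series converges, then $h_D(0)=0$. If it diverges, we apply (\ref{up}), replacing any finite number of the events by the empty set, and get $h_D(0)=1$. By translation, $h_D(x)\in\{0,1\}$ for all $x$. Moreover, $h_D(x)=\int_0^\infty e^{-t}E^0[h_D(x+X_t)]\,dt$. If $U$ is absolutely continuous, this is a convolution of a bounded function with an integrable one. So $h_D$ is continuous, hence constant. Finally, by the Markov property, $h_D=1$ on $\reald$ if and only if $R^D=1$ on $\reald$.
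\end{proof}

\section{Proof of Theorems \ref{main} and \ref{open}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N_n$ be the number of $z\in Z$ such that $T_z\in I_n$ and $T_z\le t_z$. We claim that
\[
E^0N_n\le15M\pi_n(A).
\]
Let $n\ge1$ and $t:=16^{n-1}$. Every $z$ counted by $N_n$ satisfies $t_z\ge t$, and $B_z$ is visited during $[\sigma,\sigma+15t]$, where $\sigma:=\inf\{s\ge t\colon X_s\in A\}$. Moreover, $N_n=0$ unless $\sigma\le16t$, which has probability $\pi_n(A)$, since $A$ is closed. So the claim follows from (\ref{T2}) and the strong Markov property at the times $\sigma+jt$, $0\le j<15$. For $n=0$, use $\sigma=T_A$ and (\ref{T2}) with $t=1$.

By (\ref{T1}), we conclude that
\begin{equation}\label{sum-pi}
S(16^m)\le2\sum\nolimits_{n\le m}E^0N_n\le30M\sum\nolimits_{n\le m}\pi_n(A).
\end{equation}
If $p(Z)=\infty$, then $S(t)\to\infty$, and $A$ is recurrent, by Proposition~\ref{zero-one}. The converse was noted in Section 1. This proves statement 1.

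Let $16^m\le t<16^{m+1}$. By (\ref{sum-pi}) for $m+1$, $\sum_{n\le m}\pi_n(A)\ge S(t)/(30M)-1$. So statement 2 follows from (\ref{up}).

Under the assumptions of statement 3, $\pi_n(A)\to0$. Paths are bounded on bounded time intervals. Hence, omitting the balls which meet a sufficiently large bounded set, we obtain $\pi_n(A)\le10^{-4}$ for all $n$ and $p_z\le1/2$ for all $z$. Applying (\ref{up}) to a single ball, we see that
\[
\sum\nolimits_{n\le m}\pi_n(B_z)\le-\tfrac{64}{15}\log P^0[T_z>t]\le9P^0[T_z\le t].
\]
By (\ref{T2}), $\sum_zP^0[T_z\le t]\le S(t)+M$. So $\sum_{n\le m+1}\pi_n(A)\le1+9(S(t)+M)$, and the lower bound in Lemma~\ref{void} finishes the proof.
\end{proof}

For Theorem~\ref{open}, we replace an approximate equilibrium measure by randomly selected balls.

\begin{lemma}\label{thin}
Every open set $V$ with $R^V(0)>1/2$ contains finitely many pairwise disjoint closed balls $B_z$, $z\in F$, such that $u_F\le2$ on $A_F$ and $p(F)\ge c$, where $c>0$ depends only on $d$.
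\end{lemma}

\begin{proof}
Choose a compact $D\subset V$ with $R^D(0)>1/2$ and $r>0$ with $D+\ov B(0,3r)\subset V$. Then $O:=D+B(0,r)$ satisfies $R^O>1/2$ on $B(0,r)$. The occupation time $J:=\int_0^\infty1_O(X_s)\,ds$ is almost surely finite, and positive on $[T_O<\infty]$. So, for large $\lambda$, the function $w(x):=1-E^xe^{-\lambda J}$ has mean value at least $1/2$ on $B(0,r)$. Let $\varphi:=\lambda1_O(1-w)$. Since
\[
1-e^{-\lambda J}=\int_0^\infty\lambda1_O(X_s)\exp\Bigl(-\lambda\int_s^\infty1_O(X_v)\,dv\Bigr)ds,
\]
we have $w(x)=\int\varphi(x+y)\,U(dy)$. By Fubini's theorem,
\begin{equation}\label{fub}
\int U(B(y-x,a))\,\varphi(y)\,dy=\int_{B(x,a)}w(y)\,dy,\qquad x\in\reald,\ a>0.
\end{equation}

Choose a finite set $Y\subset O$ and a Borel partition of $O$ into sets $O_z\subset\ov B(z,r)$, $z\in Y$. Let $B_z:=\ov B(z,2r)\subset V$, $q_{zz'}:=\sup_{x\in B_z}R_{z'}(x)$, and $\omega:=U(B(0,r))>0$. By (\ref{sm2}), every ball of radius $r/3$ has $U$-measure at most $\omega$, whence $U(\ov B(0,4r))\le C\omega$. So (\ref{sm2}) and (\ref{sm1}) give
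\[
p_{z'}\ge c\,U(B(y,r))/\omega\und q_{zz'}\le U(B(y-z,6r))/\omega,\qquad y\in O_{z'}.
\]
Let $\theta_z:=\omega\,(4|B(0,6r)|)^{-1}\int_{O_z}\varphi(y)\,dy$, where $|B|$ is the volume of $B$. By (\ref{fub}),
\[
\sum\nolimits_{z'\in Y}\theta_{z'}p_{z'}\ge c\und\sum\nolimits_{z'\in Y}\theta_{z'}q_{zz'}\le1/4,\qquad z\in Y.
\]
In particular, $\theta_z\le1/4$. We select the points $z\in Y$ independently with probabilities $\theta_z$. Let $F$ consist of those selected $z$ for which the sum of $q_{zz'}$ over all selected $z'\ne z$ is less than $1$. By Markov's inequality, $z\in F$ with probability at least $3\theta_z/4$. So some outcome satisfies $p(F)\ge3c/4$. Clearly, $u_F\le2$ on $A_F$. The balls $B_z$, $z\in F$, are disjoint, since $q_{zz'}=1$ if $B_z$ meets $B_{z'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
The condition is sufficient, by Theorem~\ref{main}. Conversely, let $V$ be open and recurrent. By transience, Lemma~\ref{thin} applies to $V\setminus\ov B(0,\rho)$ for every $\rho$. So we can choose successively finite sets $F_k$ as in that lemma, and increasing numbers $\tau_k\ge k$ and $\rho_k$, such that
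\[
P^0[T_z\le\tau_k]\ge p_z/2\quad(z\in F_k),\qquad U_{\tau_k}(B(0,\rho_k))\ge\tau_k/2,
\]
and $A_{F_{k+1}}$ has distance greater than $2\rho_k$ from $B(0,k)\cup A_{F_1}\cup\dots\cup A_{F_k}$. Let $Z:=\bigcup_kF_k$ and $t_z:=\tau_k$ for $z\in F_k$. Then $p(Z)=\infty$ and (\ref{T1}) holds. Given $t\ge1$, let $k$ be minimal with $\tau_k\ge t$. By (\ref{sm3}) and Lemma~\ref{overlap},
\[
\sum\nolimits_{z\colon t_z\ge t}P^x[T_z\le t]\le2\sum\nolimits_{j\ge k}P^x[T_{F_j}\le\tau_k]\le8.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{optimal}}

\begin{lemma}\label{qa}
A collection is weakly separated if and only if there is $\gamma>0$ such that
\begin{equation}\label{Q}
P^0[T_F<\infty]\ge\gamma\min\{1,p(F)\}\qquad\mbox{for all finite }F\subset Z.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that (\ref{Q}) holds and $p(F)\le1$. Since $E^0[u_F(X_{T_F});T_F<\infty]=p(F)$, Markov's inequality gives
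\[
P^0[T_F<\infty,\ u_F(X_{T_F})\le M]\ge(\gamma-1/M)\,p(F).
\]
As $T_F$ is one of the times $T_z$, $z\in F$, (\ref{weak}) follows with $M=2/\gamma$.

Conversely, suppose (\ref{weak}), and let $\sigma$ be the first of the finite times $T_z$, $z\in F$, for which $u_F(X_{T_z})\le M$. By the strong Markov property at $\sigma$, the left side of (\ref{weak}) is at most $MP^0[\sigma<\infty]$. So $P^0[T_F<\infty]\ge p(F)/M^2$ if $p(F)\le1$. If $p(F)>1$, we apply this to a subset $F'$ with $1/2\le p(F')\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Suppose that $p(Z\setminus Z_1)<\infty$ and that (\ref{Q}) holds for $Z_1$. Let $p(Z')=\infty$. After removal of any finite set, $Z'\cap Z_1$ still contains a finite set $F$ with $p(F)\ge1$. So, with probability at least $\gamma$, infinitely many balls $B_z$, $z\in Z'$, are hit. By local finiteness, $h_{A_{Z'}}(0)\ge\gamma$. Thus $A_{Z'}$ is recurrent, by Proposition~\ref{zero-one}.

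Now suppose that there is no such $Z_1$. We construct disjoint finite sets $Y_k\subset Z$ with
\begin{equation}\label{hump}
p(Y_k)\ge1\und P^0[T_{Y_k}<\infty]\le2^{1-k}.
\end{equation}
Given $Y_1,\dots,Y_{k-1}$, take a maximal family of pairwise disjoint finite subsets $F$ of $Z\setminus(Y_1\cup\dots\cup Y_{k-1})$ satisfying $P^0[T_F<\infty]<2^{-k}\min\{1,p(F)\}$. By maximality, (\ref{Q}) holds with $\gamma=2^{-k}$ for the set of the remaining points. So our assumption forces $\sum p(F)=\infty$, the sum being taken over the family. Hence there are finitely many members for which $\sum\min\{1,p(F)\}$ lies in $[1,2]$. Their union $Y_k$ satisfies (\ref{hump}).

Let $Z':=\bigcup_kY_k$. Then $p(Z')=\infty$, but almost surely only finitely many of the bounded sets $A_{Y_k}$ are hit. So $A_{Z'}$ is not recurrent.
\end{proof}

\section{Proof of Corollary \ref{cor-cubes}}

Let us first show, for any transient L\'evy process, that weak separation becomes a quadratic condition as soon as a Harnack inequality holds on the balls.

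\begin{lemma}\label{pairs}
Let $q_{zz'}:=\inf_{x\in B_z}R_{z'}(x)$, and suppose that there is $H\ge1$ with $R_{z'}\le Hq_{zz'}$ on $B_z$ for all $z,z'\in Z$. Then the collection is weakly separated if and only if there is $C>0$ such that, for all finite $F\subset Z$,
\begin{equation}\label{P}
\Lambda(F):=\sum\nolimits_{z,z'\in F}p_zq_{zz'}\le C\bigl(p(F)+p(F)^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the number of $z\in F$ with $T_z<\infty$. Then $E^0N=p(F)$ and
\[
E^0N^2\le2\sum\nolimits_{z,z'\in F}P^0[T_z\le T_{z'}<\infty]\le2H\Lambda(F).
\]
Since $(E^0N)^2\le P^0[N\ge1]\,E^0N^2$, (\ref{P}) implies (\ref{Q}).

Conversely, assume (\ref{Q}). Let $v_z:=\sum_{z'\in F}q_{zz'}$, and let $N^*$ be the supremum of the right continuous martingale $E^0[N\mid\mathcal F_t]$. On $[T_z<\infty]$,
\[
v_z\le u_F(X_{T_z})\le E^0[N\mid\mathcal F_{T_z}]\le N^*.
\]
Applying (\ref{Q}) to $F_\lambda:=\{z\in F\colon v_z>\lambda\}$, we get $p(F_\lambda)\le bP^0[N^*>\lambda]$, where $b:=\gamma^{-1}\max\{1,p(F)\}$. Integration with respect to $2\lambda\,d\lambda$ and Doob's inequality yield $\sum_{z\in F}p_zv_z^2\le4bE^0N^2\le8bH\Lambda(F)$. By Cauchy--Schwarz,
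\[
\Lambda(F)^2=\Bigl(\sum\nolimits_{z\in F}p_zv_z\Bigr)^2\le8bH\,p(F)\Lambda(F),
\]
which gives (\ref{P}). It remains to apply Lemma~\ref{qa}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cubes}]
1. We replace each $B_z$ by $\ov B(z,r_z/2)$. By (\ref{iso}), the smaller ball is hit from every point of the larger one with probability at least $c$. So, if a union of the larger balls is unavoidable, the union $A'$ of the smaller ones satisfies $R^{A'}\ge c$ on $\reald$. Then $h_{A'}\ge c$, and $A'$ is unavoidable, by Proposition~\ref{zero-one}. The replacement therefore affects neither the convergence of any subseries nor the validity of the series test.

Let $m_z:=1/g(r_z)$. For $z\ne z'$ and $x\in\ov B(z,r_z/2)$, we have
\[
|z-z'|/2\le|x-z'|\le|x-z'|+r_{z'}/2\le2|z-z'|.
\]
So, for the smaller balls, (\ref{iso}) gives $R_{z'}(x)\approx g(|z-z'|)m_{z'}$ and $p_z\approx g(|z|)m_z$. By Theorem~\ref{optimal} and Lemma~\ref{pairs}, it suffices to prove, for a given $Z_1\subset Z$, that the condition on cubes holds for some $K$ if and only if
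\begin{equation}\label{Pg}
\sum_{z,z'\in F,\ z\ne z'}g(|z|)\,g(|z-z'|)\,m_zm_{z'}\le C\bigl(p(F)+p(F)^2\bigr)
\end{equation}
for all finite $F\subset Z_1$.

Let $\mu$ be the measure with mass $m_z$ at each $z\in Z_1$. For a cube $Q$, let $\ell_Q$ be its side length, $w_Q:=g(\dist(0,Q))$, and let $\mathcal E(Q)$ be the left side of (\ref{cubes}). We call $Q$ \emph{small} if $g(\ell_Q)\ge Kw_Q$. Subcubes of small cubes are small. If $Q$ is small, then $\ell_Q<\dist(0,Q)$, and hence
\begin{equation}\label{wQ}
g(|z|)\approx w_Q,\qquad z\in Z\cap Q,
\end{equation}
with constants which do not depend on $K\ge2$.

2. Suppose (\ref{Pg}), and let $Q$ be a small cube containing at least two points of $Z_1$. Taking $F=Z_1\cap Q$ and using (\ref{wQ}), we get
\[
\mathcal E(Q)\le C\mu(Q)+Cw_Q\,\mu(Q)^2.
\]
For $z\in F$, $R_0<r_z\le\sqrt d\,\ell_Q$. Hence $g(\sqrt d\,\ell_Q)\mu(Q)^2\le\mathcal E(Q)+\mu(Q)$ and $w_Q\le CK^{-1}g(\sqrt d\,\ell_Q)$. Thus
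\[
\mathcal E(Q)\le C\mu(Q)+CK^{-1}\bigl(\mathcal E(Q)+\mu(Q)\bigr),
\]
with $C$ independent of $K$. For large $K$, this implies (\ref{cubes}).

3. Suppose that (\ref{cubes}) holds for all small cubes. From now on, constants may depend on $K$. If $Q$ is not small and $z'\in Z\cap Q$, then
\begin{equation}\label{notsmall}
g(\ell_Q)\le Cg(|z'|).
\end{equation}
Indeed, if $\sqrt d\,\ell_Q>|z'|/2$, this follows from (\ref{iso}). Otherwise $\dist(0,Q)\ge|z'|/2$, and so $g(\ell_Q)<Kg(|z'|/2)$.

We use the $3^d$ dyadic systems
\[
\mathcal D_j:=\bigl\{2^k\bigl([0,1)^d+n+(-1)^kj\bigr)\colon k\in\mathbb Z,\ n\in\mathbb Z^d\bigr\},\qquad j\in\{0,\tfrac13,\tfrac23\}^d.
\]
Any two points $z\ne z'$ lie in a common cube of one of them with side length at most $6|z-z'|$. (If $3|z-z'|<2^k\le6|z-z'|$, then, in each coordinate, at most one of the three shifts separates the points.) Let $b_Q:=g(\ell_Q)-g(2\ell_Q)$ if $Q$ is small and contains at least two points of $Z_1$, and $b_Q:=0$ otherwise. Telescoping from the common cube to the first cube above it which is not small, and using (\ref{iso}) and (\ref{notsmall}), we obtain, for distinct $z,z'\in Z_1$,
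\begin{equation}\label{tele}
g(|z-z'|)\le Cg(|z'|)+C\sum_j\ \sum_{Q\in\mathcal D_j\colon z,z'\in Q}b_Q.
\end{equation}
The first term contributes at most $Cp(F)^2$ to the left side of (\ref{Pg}).

Let us fix $j$ and consider only cubes in $\mathcal D_j$. A cube containing distinct points $z,z'\in Z_1$ has side length at least $|z-z'|/\sqrt d\ge r_z/\sqrt d$. So, for every small $Q$, telescoping and (\ref{cubes}) give
\begin{equation}\label{carl}
\sum_{Q'\subset Q}b_{Q'}\mu(Q')^2\le C\mathcal E(Q)+C\sum_{z\in Z_1\cap Q}g(r_z)m_z^2\le C\mu(Q).
\end{equation}
Every small cube lies in a maximal one, say $Q_0$, and these are pairwise disjoint. By the dyadic Carleson embedding theorem, (\ref{carl}) implies
\[
\sum\nolimits_{Q\subset Q_0}b_Q\,\mu(F\cap Q)^2\le C\mu(F\cap Q_0).
\]
To recall the argument, let $\psi$ be the dyadic maximal function of $1_F$ on $Q_0$ with respect to $\mu$. By (\ref{carl}), the sum of $b_Q\mu(Q)^2$ over the cubes $Q\subset Q_0$ with $\mu(F\cap Q)>\lambda\mu(Q)$ is at most $C\mu[\psi>\lambda]$. One integrates with respect to $2\lambda\,d\lambda$ and uses $\int\psi^2\,d\mu\le4\mu(F\cap Q_0)$.

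By (\ref{wQ}), the terms in (\ref{tele}) belonging to $\mathcal D_j$ therefore contribute at most
\[
C\sum\nolimits_{Q_0}w_{Q_0}\,\mu(F\cap Q_0)\le Cp(F)
\]
to the left side of (\ref{Pg}). Summing over $j$, we obtain (\ref{Pg}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} H.~Aikawa and A.\,A.~Borichev, Quasiadditivity and measure property of capacity and the tangential boundary behavior of harmonic functions, \emph{Trans. Amer. Math. Soc.} 348 (1996), 1013--1030.

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, Deterministic simulation in LOGSPACE, \emph{Proc. 19th ACM Symposium on Theory of Computing} (1987), 132--140.

\bibitem{CO} T.~Carroll and J.~Ortega-Cerd\`a, Configurations of balls in Euclidean space that Brownian motion cannot avoid, \emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007), 223--234.

\bibitem{DKS} A.~Dembo, A.~Kagan and L.\,A.~Shepp, Remarks on the maximum correlation coefficient, \emph{Bernoulli} 7 (2001), 343--350.

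\bibitem{GG} S.\,J.~Gardiner and M.~Ghergu, Champagne subregions of the unit ball with unavoidable bubbles, \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010), 321--329.

\bibitem{H1} W.~Hansen, Unavoidable collections of balls for processes with isotropic unimodal Green function, arXiv:1403.0076.

\bibitem{H2} W.~Hansen, Liouville property, Wiener's test and unavoidable sets for Hunt processes, arXiv:1409.7532.

\bibitem{KS} R.~Kerman and E.~Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, \emph{Ann. Inst. Fourier} 36 (1986), no.~4, 207--228.

\bibitem{Ma} V.~Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{MV} A.~Mimica and Z.~Vondra\v cek, Unavoidable collections of balls for isotropic L\'evy processes, \emph{Stochastic Process. Appl.} 124 (2014), 1303--1334.

\end{thebibliography}

\end{document}
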